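# Long-time behaviour of the mKdV equations related to $D_4^{(1)}$ and the other simply laced affine Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time limit of every flow of the mKdV hierarchies related to the simply laced untwisted affine Kac–Moody algebras. Every real Schwartz solution converges, uniformly on the line, to a stationary solution. No smallness or spectral assumption is made. The limit is characterized by a Riemann–Hilbert problem, and we compute its energy and the distribution of the radiated energy. For the one-parameter family related to $D_4^{(1)}$, a generic solution does not disperse. It leaves behind a standing profile, which passes through the radiation with unchanged norm and an explicit phase shift.

## 1. Introduction

Zakharov and Manakov [1] showed how the inverse scattering method describes solutions at large times. Deift and Zhou [2] made this rigorous for the defocusing mKdV equation, whose decaying solutions disperse completely. Higher flows of its hierarchy are treated in [3].

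Drinfeld and Sokolov [4] attached an mKdV hierarchy to each affine Kac–Moody algebra. Its Lax operator carries a reduction of Mikhailov type [5], and its fundamental analytic solutions (FAS) were constructed in [6, 7]. Gerdjikov, Mladenov, Stefanov and Varbev [8] (see also [9]) found that the first nontrivial flow for $D_4^{(1)}$ contains a free parameter. Their system can be written as

$$
\partial_tq_i=\partial_x\frac{\delta H}{\delta q_i},\qquad 
H=-\frac12\int\sum_{j=1,3,4}\kappa_j\big(\partial_xq_j-\sqrt3\,q_2q_j-\sqrt3\,q_kq_l\big)^2dx, \tag{1}
$$

where $\{j,k,l\}=\{1,3,4\}$ and $(\kappa_1,\kappa_3,\kappa_4)=(2a,-a-b,b-a)$. They also found the evolution of the scattering data and, assuming the Riemann–Hilbert problem (RHP) regular, reconstructed the potential. The behaviour of the solutions was not studied.

The field $q_2$ in (1) has no dispersion, and every $(0,p(x),0,0)$ is a stationary solution. Static solutions of this kind are known for the Drinfeld–Sokolov–Wilson system [10]. The closest long-time results beyond $2\times2$ Lax pairs concern $3\times3$ problems: the good Boussinesq equation and a related equation [11, 12], and the Sawada–Kotera equation and its modification (see [13] and references there). They give precise leading terms in separate regions, under assumptions on the discrete spectrum, for flows in which all components disperse. We know of no such result for these hierarchies in arbitrary rank, or when a component has no dispersion.

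Our main result, Theorem 1, covers all flows of types $A,D,E$ and all real Schwartz data. Theorem 2 applies it to (1).

Steepest descent would require a model problem at $\lambda=0$, where the stationary points merge on a contour that also carries non-oscillating jumps. We avoid it by proving scale-invariant bounds for the FAS, passing to weak limits, and proving a Liouville theorem for the limit problem. Several ideas are borrowed:

- weak limits of spectral data, from Remling [14];
- the link between logarithmic integrals and Muckenhoupt weights, from Bessonov and Denisov [15];
- the entropy of a positive matrix, from Donsker and Varadhan [16];
- positivity of $2\times2$ jumps, from Zhou [17];
- dominant eigenvectors in fundamental representations, from Masoero, Raimondo and Valeri [18].

Global existence and the absence of eigenvalues are needed as tools, so we include their proofs.

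Sections 2 and 3 fix the algebraic setting and the equations. Section 4 treats the scattering problem, Section 5 proves the main theorem, and Section 6 returns to (1). Two auxiliary proofs are in the Appendix.

## 2. Preliminaries

Let $\mathfrak g$ be a simply laced simple Lie algebra of rank $r\ge2$ and Coxeter number $h$. Let $G$ be the simply connected group and $\omega=e^{2\pi\mathrm i/h}$. The invariant form $\langle\,,\rangle$ gives roots squared length 2.

Let $e_j,f_j$ $(0\le j\le r)$ be the affine Chevalley generators, with roots $\alpha_j$ and $\sum n_j\alpha_j=0$, $n_0=1$. The sign of $e_0$ is fixed in Appendix A. Let $\mathfrak a$ be the real span of the coroots. Representations carry Hermitian products with $e_j^\dagger=f_j$. The Coxeter automorphism, $Ce_j=\omega e_j$, defines a grading $\mathfrak g^{(k)}$ with $\mathfrak g^{(0)}=\mathfrak a\otimes\mathbb C$. Put

$$J=\sum_{j=0}^r\sqrt{n_j}\,e_j,\qquad\text{so that}\quad [J,J^\dagger]=0 .$$

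By Kostant [19], the centralizer $\mathfrak h$ of $J$ is a Cartan subalgebra orthogonal to $\mathfrak a$. The automorphism $C$ acts on it as a Coxeter element, and all orbits of $C$ on the roots $\beta$ of $\mathfrak h$ have length $h$. Choose root vectors with $E_{-\beta}=E_\beta^\dagger$ and $[E_\beta,E_{-\beta}]=\beta^\vee$. Every $q\in\mathfrak a$ has the form $\sum q_\beta E_\beta$ with $q_{-\beta}=\bar q_\beta$. No $q_\beta$ vanishes identically on $\mathfrak a$, since $\sum_kC^kE_\beta\neq0$.

Let $\sigma_0$ be the antilinear involution fixing all $e_j,f_j$, and let $\sigma_1=C\sigma_0$. Both fix $\mathfrak a$. The involution $\sigma_\epsilon$ acts on $\lambda J$ by reflecting $\lambda$ in the ray $l_\epsilon=\{\arg\lambda=\epsilon\pi/h\}$. Let $\Omega$ be the open sector between $l_0$ and $l_1$.

The lines $\operatorname{Re}\lambda\beta(J)=0$ cut the plane into $2h$ equal sectors [20]. Each $\sigma_\epsilon$ preserves all characters, so it acts on the roots by an element $w_\epsilon\ne1$ of the Weyl group. Hence $l_0$ and $l_1$ lie on such lines. Order the roots by the sign of $\operatorname{Re}\lambda\beta(J)$ in $\Omega$. By [20], the simple roots $\beta_i$ split into the two colour classes $A_0,A_1$ of the Dynkin diagram, with

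$$\lambda\beta_i(J)=-(-1)^\epsilon\,\mathrm i\mu_i|\lambda|\quad(\lambda\in l_\epsilon,\ i\in A_\epsilon),\qquad \mu_i=|\beta_i(J)|. \tag{2}$$

The element $w_\epsilon$ is the product of the reflections in $A_\epsilon$. For $i\in A_\epsilon$, comparing $\sigma_\epsilon q=q$ with $q_{-\beta}=\bar q_\beta$ gives $\sigma_\epsilon E_{\beta_i}=E_{-\beta_i}$.

Let $V_i$ be the fundamental representation with highest weight $\varpi_i$ and unit highest vector $v_i$. For $g\in G$ put $\Delta_i(g)=v_i^\dagger gv_i$. Let $[g]_i$ be the $2\times2$ block of $g$ in the vectors $v_i,E_{-\beta_i}v_i$. With $\varsigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}$, $i\in A_\epsilon$ and $j\notin A_\epsilon$,

$$\det[g]_i=\prod_{k\sim i}\Delta_k(g),\qquad [\sigma_\epsilon g]_i=\varsigma\overline{[g]_i}\varsigma,\qquad \Delta_j(\sigma_\epsilon g)=\overline{\Delta_j(g)}. \tag{3}$$

Here $k\sim i$ means adjacent nodes. The first identity [21] follows from the Gauss decomposition.

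Let $M_\epsilon N_\epsilon^\pm$ be the opposite parabolic subgroups with simple roots $A_\epsilon$. The blocks $[m]_i$ $(i\in A_\epsilon)$ and the characters $\Delta_j(m)$ $(j\notin A_\epsilon)$ form a faithful representation of $M_\epsilon$.

Finally, $g\mapsto(gv_i,\,v_i^\dagger g^{-1})_{i}$ is a closed embedding of $G$. Its image consists of the pairs of transversal flags with all pairings normalized to 1. The entries of $g$ are therefore polynomials in these vectors.

## 3. Lax pair and Hamiltonian formulation

Fix $n\ge2$ and $K\in\mathfrak h\cap\mathfrak g^{(n)}$ with $\sigma_0K=K$. The Lax pair is

$$\partial_x\Psi=(q+\lambda J)\Psi,\qquad \partial_t\Psi=V\Psi,\qquad V=\lambda^nK+\sum_{k=0}^{n-1}\lambda^kV^{(k)} .$$

We call $q$ *real* if it takes values in $\mathfrak a$. Give $q$ and $\partial_x$ weight 1. By [4], the $V^{(k)}$ are differential polynomials of weight $n-k$, and the compatibility condition is

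$$\partial_tq=\partial_xV^{(0)}=\partial_x\frac{\delta H_{n,K}}{\delta q}. \tag{4}$$

All the $H_{n,K}$, and $\int\langle q,q\rangle dx$, are conserved by all the flows. The linear part of (4) is $\partial_tq_\beta=\beta(K)\beta(J)^{-n}\partial_x^nq_\beta$.

**Proposition 1.** *For real Schwartz initial data, (4) has a unique global Schwartz solution. Each of its Sobolev norms is bounded uniformly in $t$.*

The proof is in Appendix B.

## 4. Spectral properties and fundamental analytic solutions

Let $q\in L^1$ be real. For $i\in A_\epsilon$, let $\Omega_i$ be the open sector obtained by doubling $\Omega$ across $l_{1-\epsilon}$. On $V_i$ put $J_i=J-\varpi_i(J)$. Then $\|e^{\lambda J_iy}\|\le1$ for $y\ge0$ and $\lambda\in\overline\Omega_i$. The Volterra equations

$$\psi_i(x)=v_i+\int_{-\infty}^xe^{\lambda J_i(x-y)}q\psi_i\,dy,\qquad 
\phi_i(x)=v_i^\dagger+\int_x^\infty\phi_iq\,e^{\lambda J_i(y-x)}dy$$

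have solutions that are holomorphic in $\Omega_i$, continuous in $\overline\Omega_i$, and continuous in $q\in L^1$. Define

$$a_i(\lambda)=\phi_i\psi_i,\qquad b_i(\lambda)=\int e^{-\lambda\beta_i(J)x}\phi_i\,q\,E_{-\beta_i}v_i\,dx\quad(\lambda\in l_\epsilon).$$

We have $v_i^\dagger qv_i=0$, and $J_i$ is invertible on $v_i^\perp$. So the Riemann–Lebesgue lemma gives $a_i\to1$ as $\lambda\to\infty$, uniformly for $q$ in compact subsets of $L^1$. For Schwartz $q$, integration by parts gives $b_i=O(1/\lambda)$.

If $q$ has compact support, $(a_i,b_i)$ is the first row of $[T]_i$, where $T$ is the scattering matrix. On $l_\epsilon$ we have $\sigma_\epsilon T=T$. Hence (3) gives

$$|a_i|^2-|b_i|^2=\prod_{j\sim i}a_j\qquad\text{on }l_\epsilon,\ i\in A_\epsilon, \tag{5}$$

with all $a_j$ on the right real. By density, (5) holds for all real $q\in L^1$.

**Lemma 1.** *We have $|a_i|\ge1$ on $\overline\Omega_i$. The reflection coefficients $s_i=-b_i/a_i$ satisfy $\sup|s_i|<1$.*

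*Proof.* Suppose first that no $a_i$ vanishes. Then the factors on the right of (5) are positive. Let $\underline u_i$ be the infimum of the harmonic function $u_i=\log|a_i|$. It equals the infimum over the boundary, so $2\underline u_i\ge\sum_{j\sim i}\underline u_j$. The inverse Cartan matrix has positive entries, hence all $\underline u_i\ge0$.

It follows that the set of $\tau\in[0,1]$ for which the $a_i$ of $\tau q$ have no zeros is closed. It is also open and contains 0, so it contains 1. The last assertion follows from (5). ∎

Thus the regularity assumed in [8] holds for real potentials. We put $F_i(\rho)=-\log(1-|s_i|^2)$ at $|\lambda|=\rho$.

The FAS $\xi(x,\lambda)\in G$, $\lambda\in\overline\Omega$, is defined by

$$\xi v_i=\psi_i,\qquad v_i^\dagger\xi^{-1}=\phi_i/a_i .$$

For compact support, $\xi=\Psi_-Se^{-\lambda Jx}$. Here $\Psi_-$ is the left Jost solution and $T=T^-DS^{-1}$ is the Gauss decomposition. Write $S=u\prod_{i\in A_\epsilon}\exp(s_iE_{\beta_i})$ with $u\in N^+_\epsilon$. On $l_\epsilon$, uniqueness of the decomposition of $T$ in $N_\epsilon^-M_\epsilon N_\epsilon^+$ gives $\sigma_\epsilon u=u$. Therefore

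$$\sigma_\epsilon\xi=\xi\prod_{i\in A_\epsilon}e^{-z_iE_{\beta_i}}e^{\bar z_iE_{-\beta_i}},\qquad z_i=s_ie^{\lambda\beta_i(J)x}. \tag{6}$$

The existence of $\xi$ and formula (6) extend to $L^1$ by density. In blocks, (6) reads

$$\varsigma\overline{[\xi]_i}\varsigma=[\xi]_i\,\Gamma(z_i),\qquad \Gamma(z)=\begin{pmatrix}1-|z|^2&-z\\ \bar z&1\end{pmatrix}. \tag{7}$$

### 4.1. Time dependence of the scattering data

Let $q$ be a Schwartz solution of (4). Then $(\partial_t-V+\lambda^n\varpi_i(K))\psi_i$ solves the same differential equation in $x$ as $\psi_i$ and vanishes at $-\infty$. Hence it is zero. The same argument applies to $\phi_i$. So the $a_i$ are conserved, and in (6), (7)

$$z_i=s_ie^{\theta_i},\qquad \theta_i=\lambda\beta_i(J)x+\lambda^n\beta_i(K)t,$$

where from now on $s_i$ refers to $t=0$.

On $l_\epsilon$ we have $\lambda^n\beta_i(K)=-c_i|\lambda|^{n-1}\lambda\beta_i(J)$ with $c_i$ real. At a point of $\Omega$ with modulus $\rho$ and angular distance $\vartheta$ from $l_\epsilon$,

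$$\operatorname{Re}\theta_i=\mu_i\rho\,\big(x\sin\vartheta-c_i\rho^{n-1}t\sin n\vartheta\big). \tag{8}$$

The group velocity of the $i$-th mode is therefore $nc_i\rho^{n-1}$.

### 4.2. Estimates uniform in $x$ and $t$

All constants below are independent of $x$ and $t$. They depend only on $\sup|a_i|$ and on Sobolev norms of $q$.

On the bisector of $\Omega$, write $\psi_i=A(v_i+\eta)$ with $\eta\perp v_i$. Then $A'/A=v_i^\dagger q\eta$, and $\eta'=\lambda J_i\eta+qv_i+O(|q||\eta|)$ while $|\eta|\le1$. On $v_i^\perp$, the operator $e^{\lambda J_iy}$ decays at a rate proportional to $|\lambda|$. For large $\lambda$, Young's inequality and one integration by parts give $\eta=-\lambda^{-1}J_i^{-1}qv_i+O(\lambda^{-2})$ in $L^2\cap L^\infty$. Treating $\phi_i$ in the same way, we obtain on the bisector

$$\xi=1+\frac{\xi_1}\lambda+O(\lambda^{-2}),\qquad q=[\xi_1,J],\qquad 2\langle\xi_1,J\rangle=\int_{-\infty}^x\langle q,q\rangle\,dy. \tag{9}$$

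For the last formula, note that the $\mathfrak h$-part of $\xi_1$ has derivative $\sum_{\beta>0}|q_\beta|^2\beta^\vee/\beta(J)$.

The main estimate holds at all scales. Let $\varphi$ be a primitive of $q$, and let $\varphi_I$ be its mean over an interval $I$. Put

$$\Theta(\rho)=\varphi(x)-\varphi_{[x-1/\rho,\,x+1/\rho]}\in\mathfrak a .$$

Write $d$ and $d_i$ for the distances from $\lambda$ to $\partial\Omega$ and $\partial\Omega_i$.

**Lemma 2.** *(a) We have $|\Theta(\rho)|\lesssim1/\rho$. There is $\gamma>0$ such that $\rho\,e^{-\alpha_j(\Theta(\rho))}\lesssim\rho^\gamma$ for $\rho\le1$ and $0\le j\le r$.*

*(b) For $\rho/2\le|\lambda|\le2\rho$,*

$$\log\|e^{-\Theta}\psi_i\|\lesssim\rho/d_i,\qquad \log\|\phi_ie^{\Theta}\|\lesssim\rho/d_i,\qquad \log\|e^{-\Theta}\xi\|\lesssim\rho/d .$$

*Proof. Step 1: positive $\lambda$.* Appendix A provides a fundamental representation $V_*$ with a spanning set $\mathcal B$ of $\mathfrak a$-weight vectors. On $\mathbb C^{\mathcal B}$, the potential $q$ lifts to a diagonal matrix with entries $\nu(q)$, $\nu\in\mathcal B$. The element $J$ lifts to an irreducible nonnegative matrix. Both annihilate the kernel of $\mathbb C^{\mathcal B}\to V_*$.

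Let $v,v^*$ be the positive right and left Perron vectors, with $v^*v=1$. The Perron eigenvalue is simple and is the only eigenvalue of maximal real part. Hence it equals $\varpi_*(J)$, and $*\in A_1$.

For $\lambda=\rho>0$, the lifted solution $\psi_*$ has positive components $v_\nu y_\nu$, with $y_\nu(-\infty)=1$ and $y_\nu(+\infty)=a_*(\rho)$. Put $\pi_\nu=v^*_\nu v_\nu$ and $\pi_{\nu\nu'}=v^*_\nu J_{\nu\nu'}v_{\nu'}$. Then

$$(\log y_\nu)'=\nu(q)+\frac{\rho}{\pi_\nu}\sum_{\nu'}\pi_{\nu\nu'}\Big(\frac{y_{\nu'}}{y_\nu}-1\Big). \tag{10}$$

We have $\sum\pi_\nu\nu(q)=v^*qv=0$ and $\sum_{\nu'}\pi_{\nu\nu'}=\sum_{\nu'}\pi_{\nu'\nu}$. Therefore $Y=\sum\pi_\nu\log y_\nu$ satisfies

$$Y'=\rho\sum\pi_{\nu\nu'}\,\Phi(y_{\nu'}/y_\nu),\qquad \Phi(u)=u-1-\log u\ge0 .$$

So $Y$ increases from 0 to $\log a_*(\rho)=O(1)$.

Let $I$ be any interval of length $2/\rho$. If $J_{\nu\nu'}>0$, the means over $I$ of $y_{\nu'}/y_\nu$ and of $|\log(y_{\nu'}/y_\nu)|$ are $O(1)$. By irreducibility and the bound on $Y$, so is the mean of $|\log y_\nu|$. By (10), the function $\log y_\nu-\nu(\varphi)$ oscillates by $O(1)$ on $I$. Hence

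$$\log y_\nu=\nu(\varphi-\varphi_I)+O(1)\quad\text{on }I. \tag{11}$$

This gives $\|e^{-\Theta}\psi_*(x,\rho)\|\lesssim1$. The transposed argument gives $\|\phi_*(x,\rho)e^\Theta\|\lesssim1$.

*Step 2: proof of (a).* The first bound holds because $q$ is bounded. Put $W_j=e^{-\alpha_j(\varphi)}$. Each $\alpha_j$ equals $\nu-\nu'$ for some pair with $J_{\nu\nu'}>0$. So (11) and Jensen's inequality give, for every interval $I$,

$$\frac1{|I|}\int_I|\varphi-\varphi_I|\lesssim1,\qquad \frac1{|I|}\int_IW_j\asymp e^{-\alpha_j(\varphi_I)} .$$

Thus the integrals of $W_j$ over adjacent intervals of comparable lengths are comparable. Doubling an interval about its centre therefore multiplies $\int W_j$ by at least a fixed number greater than 1. For $I=[x-1/\rho,x+1/\rho]$ and $\rho\le1$, this gives $\int_IW_j\gtrsim\rho^{-\gamma}W_j(x)$. Since $\rho e^{-\alpha_j(\Theta)}\asymp W_j(x)/\int_IW_j$, part (a) follows.

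*Step 3: proof of (b).* For any real integrable potential, $u_i=\log|a_i|$ is nonnegative and harmonic in $\Omega_i$. If $j\sim i$, then $2u_i\ge u_j$ on the boundary ray of $\Omega_i$ that bisects $\Omega_j$. By Harnack's inequality and the Poisson formula, the values of all $u_i$ on their bisectors at radius $\rho$ are comparable. Hence

$$u_i(\lambda)\lesssim(\rho/d_i)\,u_*(\rho),\qquad \rho/2\le|\lambda|\le2\rho, \tag{12}$$

with a constant depending only on $\mathfrak g$. By approximation, (12) also holds for potentials with finitely many point masses $X\in\mathfrak a$, which act on solutions by $e^X$.

For fixed $\lambda\ne0$, consider the covectors $\phi_i(0,\lambda;p)$, where $p$ runs over such potentials with compact support in $(0,\infty)$. Their span is invariant under $e^X$ and under $e^{y\lambda J}$, $y>0$. Since $\mathfrak a$ and $J$ generate $\mathfrak g$, the span is all of $V_i^*$. By compactness, finitely many $p$ suffice for all $\lambda\in\overline\Omega_i$ with $1/2\le|\lambda|\le2$.

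For each of these $p$, let $\hat q$ equal $q$ to the left of $x$, have mass $-\Theta$ at $x$, and equal $\rho\,p(\rho(\cdot-x))$ to the right. Then

$$a_i(\lambda;\hat q)=\phi_i(0,\lambda/\rho;p)\,e^{-\Theta}\psi_i(x,\lambda).$$

By Step 1, $a_*(\rho;\hat q)\lesssim1$. Applying (12) to $\hat q$ gives the bound for $\psi_i$. The bound for $\phi_i$ is symmetric. The bound for $\xi$ follows from these, $|a_i|\ge1$, and the closed embedding of Section 2. ∎

We also need a factorization near $l_\epsilon$. The number $\Delta_j(\xi)=v_j^\dagger\psi_j(x)$ is the coefficient $a_j$ of the potential truncated at $x$, so its modulus is at least 1. Hence

$$\xi=p\,m,\qquad p\in N_\epsilon^-N_\epsilon^+,\quad m\in M_\epsilon,\quad [m]_i=[\xi]_i\ \ (i\in A_\epsilon). \tag{13}$$

The factor $p$ is determined by the lines $\mathbb C\psi_j$ and $\mathbb C\phi_j$ with $j\notin A_\epsilon$. It is a regular function of them as long as $\phi_j\psi_j\neq0$ and $v_j^\dagger\psi_j\ne0$. Since $l_\epsilon$ bisects $\Omega_j$, Lemmas 1 and 2 show that $p$ and $\Delta_j(m)^{\pm1}$ are holomorphic across $l_\epsilon\setminus\{0\}$. They are locally bounded there, uniformly in $x$ and $t$. On the ray, (6) gives $\sigma_\epsilon p=p$, and $\Delta_j(m)$ is real.

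## 5. The Riemann–Hilbert problem and the long-time limit

Let $\Gamma_i$ be a bounded $SL_2$-valued function on $l_\epsilon$ for each $i\in A_\epsilon$. We say that a holomorphic map $\xi:\Omega\to G$ *solves the RHP with jumps $\Gamma_i$* if the following hold.

- **(R1)** $\xi\to1$ at infinity along the bisector.
- **(R2)** $\log\|e^{-\Theta(\rho)}\xi(\lambda)\|\lesssim\rho/d$ for $\rho/2\le|\lambda|\le2\rho$. Here $\Theta$ is some $\mathfrak a$-valued function, bounded for $\rho\ge1$, such that $\rho e^{-\alpha_j(\Theta(\rho))}\to0$ as $\rho\to0$ for $0\le j\le r$.
- **(R3)** Near each nonzero point of $l_\epsilon$, $\xi=pm$ with $m\in M_\epsilon$. The functions $p$ and $\Delta_j(m)^{\pm1}$, $j\notin A_\epsilon$, are holomorphic across the ray, and on it they are $\sigma_\epsilon$-fixed and real respectively. The blocks $[m]_i$ lie locally in the Hardy space $\mathcal H^2$ and satisfy $\varsigma\overline{[m]_i}\varsigma=[m]_i\Gamma_i$ almost everywhere.

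By Section 4, the FAS solves this problem with $\Gamma_i=\Gamma(s_ie^{\theta_i})$.

We shall use the following weight. Rotate a ray to the positive axis, and take a thin rhombus with long diagonal $[\lambda_1,\lambda_2]$ on it. Put

$$\chi(\lambda)=\exp\Big(-\frac{A}{\lambda-\lambda_1}-\frac{A}{\lambda_2-\lambda}\Big).$$

This function is holomorphic inside the rhombus, continuous on its closure, and positive on the open diagonal. For large $A$, it compensates any given growth $e^{\mathrm{const}/d}$ on the sides.

**Lemma 3.** *The RHP has at most one solution.*

*Proof.* Let $\xi,\tilde\xi$ be solutions. Locally $g=\tilde\xi\xi^{-1}=\tilde p\,\tilde mm^{-1}p^{-1}$. By (3) and (R3), the blocks of $\tilde mm^{-1}$ are locally in $\mathcal H^1$ and are fixed by $X\mapsto\varsigma\bar X\varsigma$ on the ray. By Schwarz reflection, $g$ continues across both rays. Repeated reflection makes $g$ holomorphic on $\mathbb C\setminus\{0\}$, with $g(\omega\lambda)=Cg(\lambda)$.

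Put $\hat g=e^{-\tilde\Theta(\rho)}ge^{\Theta(\rho)}$. Apply (R2) and the maximum principle to $\chi(\lambda/\rho)\hat g$ in a rhombus around each ray. This shows that $\hat g$ is bounded on $|\lambda|=\rho$, uniformly in $\rho$. In particular, $g$ is holomorphic at infinity, and $g(\infty)=1$.

Fix $j$ and expand $\operatorname{Ad}g(\lambda e_j)=\sum_{k\le1}X_k\lambda^k$. Then $X_k\in\mathfrak g^{(k)}$ and $X_1=e_j$. On $|\lambda|=\rho$,

$$\operatorname{Ad}\big(e^{-\tilde\Theta}g\big)(\lambda e_j)=\lambda e^{-\alpha_j(\Theta)}\operatorname{Ad}\hat g\,(e_j)\longrightarrow0\qquad(\rho\to0).$$

By Cauchy's inequalities, $\rho^k\operatorname{Ad}e^{-\tilde\Theta}X_k\to0$.

For $k\le0$, each weight of $\mathfrak g^{(k)}$ has the form $-\sum m_l\alpha_l$ with $m_l\ge0$ and $\sum m_l=-k$. The corresponding component of $X_k$ is multiplied by $\prod_l(\rho e^{-\alpha_l(\tilde\Theta)})^{-m_l}$, which is at least 1 for small $\rho$. Hence $X_k=0$ for $k\le0$. So $\operatorname{Ad}g$ fixes every $e_j$, and $g=1$. ∎

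Now let $t_k\to\pm\infty$, and suppose that $x_k$ and $x_k/t_k$ converge in $[-\infty,\infty]$. For each $i$, the limit

$$\tau_i(\rho)=\lim_k\,(x_k-nc_i\rho^{n-1}t_k)$$

exists for all but at most one $\rho$. It is $\pm\infty$ unless $c_i=0$ and $x_k$ is bounded.

**Lemma 4.** *The functions $\xi(x_k,t_k,\cdot)$ converge in $\Omega$, together with their coefficients $\xi_1$, to the solution of the RHP with*

$$\Gamma_i=\begin{cases}1,&\tau_i=-\infty,\\ \operatorname{diag}(e^{-F_i},e^{F_i}),&\tau_i=+\infty,\\ \Gamma(s_ie^{\lambda\beta_i(J)\tau_i}),&\tau_i\text{ finite}.\end{cases}$$

*Proof.* By Lemma 2 the family is normal. By Lemma 3, it suffices to show that every subsequential limit solves this problem.

Property (R1) and the convergence of $\xi_1$ follow from (9). Property (R2) follows from Lemma 2, taking for $\Theta(\rho)$ any limit point of the corresponding quantities at $(x_k,t_k)$. The factors $p$ and $\Delta_j(m)^{\pm1}$ in (13) form normal families near the ray. It remains to treat the blocks.

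Write $[\xi]_i=(m_{ab})$ and $z=s_ie^{\theta_i}$. The second column of (7) gives

$$m_{22}=\bar m_{11}+zm_{21},\qquad m_{12}=\bar m_{21}+zm_{11}. \tag{14}$$

Consequently, on the ray,

$$\operatorname{Re}(m_{11}m_{22}+m_{12}m_{21})\ge(1-\sup|s_i|)\,(|m_{11}|^2+|m_{21}|^2).$$

Multiply by $\chi$ and integrate over the diagonal of the rhombus. Move the integral on the left to the two sides that lie in $\Omega$, where Lemma 2 bounds it. Together with (14), this bounds all $\chi m_{ab}$ in $\mathcal H^2$ of the half-rhombus, uniformly in $k$. So the limit is locally in $\mathcal H^2$, and the boundary values converge weakly in $L^2_{\rm loc}$. This settles the case of finite $\tau_i$.

Suppose $\tau_i=-\infty$ on a closed segment that avoids the exceptional point. By (8), $e^{\theta_i}\to0$ boundedly on the sides of a thin half-rhombus over this segment. For any polynomial $P$, Cauchy's theorem then gives $\int\chi P\,m_{ab}e^{\theta_i}d\lambda\to0$ over the segment. The functions $\chi P$ are dense in $L^2$. Hence $m_{ab}e^{\theta_i}\rightharpoonup0$, and so $zm_{ab}\rightharpoonup0$. In the limit, (14) becomes the jump relation with $\Gamma_i=1$.

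If $\tau_i=+\infty$, the same argument with $e^{-\theta_i}$ gives $\bar zm_{ab}\rightharpoonup0$. The first column of (7) is

$$\bar m_{22}=e^{-F_i}m_{11}+\bar zm_{12},\qquad \bar m_{12}=e^{-F_i}m_{21}+\bar zm_{22}.$$

In the limit, these relations and their conjugates give the diagonal jump. ∎

The diagonal problems can be solved explicitly. Given intervals $\mathcal E_i\subset(0,\infty)$, possibly empty, put

$$\log\delta(\lambda)=\sum_{\epsilon=0,1}\frac{(-1)^\epsilon}{2\pi\mathrm i}\sum_{i\in A_\epsilon}\sum_{k=0}^{h-1}C^k\beta_i^\vee\int_{\lambda'\in l_\epsilon,\ |\lambda'|\in\mathcal E_i}\frac{F_i(|\lambda'|)\,d\lambda'}{\lambda'-\omega^{-k}\lambda}. \tag{15}$$

Each $F_i$ is bounded and integrable, and $\sum_kC^k\beta_i^\vee=0$. Hence $\|\log\delta\|\lesssim|\lambda|/d$. Near a ray, the real part of the singular term is a Poisson integral of a bounded function, so $\delta^{\pm1}$ is locally bounded.

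Formula (15) is invariant under both reflections. By the Plemelj formula, $\delta$ solves the RHP with $\Gamma_i=\operatorname{diag}(e^{-F_i},e^{F_i})$ on $\mathcal E_i$ and $\Gamma_i=1$ elsewhere. Its coefficient $\delta_1$ at infinity lies in $\mathfrak h$. Using (2) and $\langle C^k\beta^\vee,J\rangle=\omega^{-k}\beta(J)$, we find

$$2\langle\delta_1,J\rangle=\frac h\pi\sum_i\mu_i\int_{\mathcal E_i}F_i\,d\rho. \tag{16}$$

**Theorem 1.** *Let $q$ be any real Schwartz solution of (4), and let $Z=\{i:\beta_i(K)=0\}$.*

*(i) There are real stationary solutions $q^\pm$, lying in all Sobolev spaces, such that for every $N\ge0$*

$$\lim_{t\to\pm\infty}\ \sup_{x\in\mathbb R}\big|\partial_x^N\big(q(x,t)-q^\pm(x)\big)\big|=0 .$$

*(ii) We have $q^\pm(x)=[\xi_1^\pm(x),J]$, where $\xi^\pm(x,\cdot)$ is the unique solution of the RHP with*

$$\Gamma_i=\begin{cases}\Gamma(s_ie^{\lambda\beta_i(J)x}),& i\in Z,\\ \operatorname{diag}(e^{-F_i},e^{F_i}),&\pm c_i<0,\\ 1,&\pm c_i>0.\end{cases}$$

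*Moreover,*

$$\int\langle q^\pm,q^\pm\rangle\,dx=\frac h\pi\sum_{i\in Z}\mu_i\int_0^\infty F_i\,d\rho. \tag{17}$$

*Thus $q$ decays uniformly if and only if $s_i\equiv0$ for all $i\in Z$. If $Z$ is empty, all solutions decay. Otherwise, the solutions from an open dense set of Schwartz data do not.*

*(iii) For every velocity $\zeta\ne0$,*

$$\lim_{t\to+\infty}\int_{-\infty}^{\zeta t}\langle q,q\rangle\,dx=\frac h\pi\sum_{i=1}^r\mu_i\int_{\{\rho\,:\ nc_i\rho^{n-1}<\zeta\}}F_i\,d\rho .$$

*Proof.* For fixed $x$, Lemma 4 and (9) give $q(x,t)\to[\xi_1^\pm(x),J]=:q^\pm(x)$. By Proposition 1, the convergence is locally uniform with all derivatives, and $q^\pm$ lies in all Sobolev spaces. Letting $t\to\pm\infty$ in $q(t+1)-q(t)=\int_t^{t+1}\partial_xV^{(0)}dt'$ shows that $q^\pm$ is stationary.

Now let $|x_k|\to\infty$ and $t_k\to\pm\infty$. Along a subsequence Lemma 4 applies, and no $\tau_i$ is finite. The limit is then $\delta$, with $\mathcal E_i=\{\tau_i=+\infty\}$. Hence $q(x_k,t_k)\to[\delta_1,J]=0$. Since also $q^\pm(x_k)\to0$, the convergence is uniform on the line. The derivatives converge by interpolation, which proves (i).

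Taking $x_k=\zeta t_k$ in (9) and (16) gives (iii).

To prove (17), choose $t_k$ of the appropriate sign with $|t_k|\ge k^2$. Take it so large that the integrals of $\langle q,q\rangle$ and $\langle q^\pm,q^\pm\rangle$ over $[-k,k]$ differ by less than $1/k$. Apply Lemma 4 to $(k,t_k)$ and to $(-k,t_k)$. For $i\notin Z$ the sets $\mathcal E_i$ agree. For $i\in Z$ they are $(0,\infty)$ and $\emptyset$. Subtracting the two instances of (16) gives (17).

Finally, $b_i(\lambda)$ is continuous and real-analytic in the initial data. Its linear part is a Fourier transform of $q_{\beta_i}$, which is a nonzero functional. So the set where $s_i\equiv0$ is closed and has empty interior. ∎

## 6. The one-parameter family of mKdV equations

System (1) is the case $\mathfrak g=D_4$, $n=3$. The matrix $Q$ of [8] corresponds to $q=\mathrm iQ$, after a rescaling of $\lambda$. Real $q_i$ give exactly the real potentials, and $q_i$ equals $q_{\beta_i}$ up to a constant unimodular factor.

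Here $A_0=\{2\}$, $A_1=\{1,3,4\}$, $\mu_2=\sqrt6$ and $\langle q,q\rangle=6\sum q_i^2$. The linear part of (1) shows that $c_2=0$ and $c_j=\kappa_j\mu_j^2$. So $2\in Z$ for every member of the family.

**Theorem 2.** *Let $\kappa_1\kappa_3\kappa_4\neq0$. Every real Schwartz solution of (1) converges uniformly to $(0,p^\pm(x),0,0)$ as $t\to\pm\infty$, and*

$$\int(p^+)^2dx=\int(p^-)^2dx=\frac{\sqrt6}{\pi}\int_0^\infty F_2\,d\rho .$$

*This number is positive on an open dense set of data. The profile $p^\pm$ is recovered from the RHP with $\Gamma_1=\Gamma_3=\Gamma_4=1$ and $\Gamma_2=\Gamma(s_2^\pm e^{\lambda\beta_2(J)x})$, where*

$$s_2^\pm(\rho)=s_2(\rho)\exp\Bigg(\frac{\mathrm i\sqrt3}{\pi}\sum_{j:\ \pm\kappa_j<0}\int_0^\infty\frac{\rho(\rho^2-y^2)}{\rho^4-\rho^2y^2+y^4}\,F_j(y)\,dy\Bigg). \tag{18}$$

*If exactly one $\kappa_j$ vanishes, the limits have only the components $q_2$ and $q_j$.*

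*Proof.* Take the element of the adjoint torus of $\mathfrak h$ on which two of $\beta_1,\beta_3,\beta_4$ equal $-1$ and the other simple roots equal 1. It is fixed by $w_0$ and $w_1$. So it commutes with $\sigma_0$ and $\sigma_1$, and defines a symmetry of (1). This symmetry changes the signs of two fields $q_k,q_l$, and of $s_k,s_l$.

If $k,l\notin Z$, the problem in Theorem 1(ii) depends on $s_k,s_l$ only through their moduli. Hence $q^\pm$ is invariant, that is, $q_k^\pm=q_l^\pm=0$. This gives the form of the limits. The norm is given by (17).

Let $\delta$ be given by (15), with $\mathcal E_j=(0,\infty)$ when $\pm\kappa_j<0$ and all other sets empty. Then $\xi^\pm\delta^{-1}$ has trivial jumps at the nodes $1,3,4$, and $s_2$ is multiplied by $e^{\beta_2(\log\delta)}$. This does not change $[\xi_1^\pm,J]$.

Since $C=w_1w_0$ on $\mathfrak h$, the numbers $\beta_2(C^k\beta_j^\vee)$ for $k=0,\dots,5$ are $-1,0,1,1,0,-1$. The sum over $k$ in (15), at $\lambda=\rho$ and $\lambda'=ye^{\mathrm i\pi/6}$, becomes

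$$\frac{2y+\sqrt3\rho}{y^2+\sqrt3\rho y+\rho^2}-\frac{2y-\sqrt3\rho}{y^2-\sqrt3\rho y+\rho^2}=\frac{2\sqrt3\,\rho(\rho^2-y^2)}{\rho^4-\rho^2y^2+y^4}.$$

Multiplying by $-1/(2\pi\mathrm i)$ gives (18). ∎

## 7. Discussion and conclusions

The roots annihilated by $K$ decide whether a flow disperses. Their reflection coefficients produce a standing profile. The remaining energy leaves every bounded interval with the group velocities of the linearized equation.

The same phenomenon occurs in all the families of order $r-1$ related to $D_r^{(1)}$, $r$ even, which were pointed out in [8]. Consider the combinations of the coroots of the larger colour class that are annihilated by $\beta_2,\beta_4,\dots,\beta_{r-2}$. They satisfy $CK=-K$ and form a space of dimension at least two, so they exhaust the possible $K$. Hence $Z$ contains these $r/2-1$ nodes for every value of the parameter.

The untwisted hierarchies of types $B,C,F,G$ are restrictions of simply laced ones to the fixed points of a diagram automorphism. Theorem 1(i) therefore holds for them too.

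Our method gives neither a rate of convergence nor the oscillating leading term of the radiation. Twisted algebras and complex data are not covered.

## Appendix A. A positive spanning set

We need a spanning set $\mathcal B$ of weight vectors in some fundamental representation, such that each $e_j$, $0\le j\le r$, maps each element to a nonnegative multiple of an element.

If $\mathfrak g\ne E_8$, take a minuscule representation with its standard basis. In it, $e_j$ and $f_j$ for $j\ge1$ have entries 0 and 1. Every basis vector is obtained from the highest one by these $f_j$, and they commute with $e_0$. So it suffices to choose the sign of $e_0$ on the highest vector. The matrix of $J$ is irreducible because the $e_j$ generate $\mathfrak g$.

For $E_8$, take Lusztig's basis $\{x_\alpha\}\cup\{y_1,\dots,y_8\}$ of the adjoint representation [22]. For $j,k\ge1$, the operators $e_j,f_j$ map basis vectors to nonnegative multiples of basis vectors, and

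$$e_jx_{-\alpha_j}=f_jx_{\alpha_j}=y_j,\qquad e_jy_k=|\langle\alpha_j,\alpha_k\rangle|\,x_{\alpha_j},\qquad f_jy_k=|\langle\alpha_j,\alpha_k\rangle|\,x_{-\alpha_j}.$$

Let $\theta$ be the highest root, and adjoin $y_0=e_0x_\theta$. Among the nodes $j\ge1$, only the neighbour $j_0$ of node 0 acts nontrivially on $y_0$. Choose the sign of $e_0$ so that the common coefficient in $e_{j_0}y_0$ and $f_{j_0}y_0$ is positive.

The vectors $x_\alpha$ $(\alpha>0)$ and $y_k$ are obtained from $x_\theta$ by the $f_j$. So $e_0$ acts on them as required, and it kills $x_\alpha$ for $\alpha<0$. The Serre relation gives $e_{j_0}e_0y_0=2e_0e_{j_0}y_0$. Hence $e_0y_0$ is a nonnegative multiple of $x_{-\theta}$.

From any element the $e_j$ reach every $x_\alpha$, and then every $y_j=e_jx_{-\alpha_j}$, including $y_0$. So the lifted matrix $J$ is irreducible. The only linear relation in $\mathcal B$ has weight zero. It is annihilated by the lifted $e_j$, since there are no relations in nonzero weights.

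## Appendix B. Proof of Proposition 1

We use parabolic regularization, as Saut [23] did for the KdV hierarchy. Let $N$ be a positive multiple of $2h$. By (2), $\beta(J)^{2N}>0$. So the quadratic part of $\mathcal I_N=H_{2N+1,J}$ is equivalent to $\|\partial_x^Nq\|_2^2$.

Consider a monomial of weight $2N+2$ with $p\ge3$ factors. After integration by parts, the Gagliardo–Nirenberg inequalities bound its integral by a power of $\|q\|_2$ times

$$\|\partial_x^Nq\|_2^{(2N+1-p/2)/N}.$$

This exponent is less than 2. Hence $\mathcal I_N$ and $\|q\|_2$ control the $H^N$ norm.

The equation

$$\partial_tq=\partial_xV^{(0)}-\varepsilon(-\partial_x^2)^nq,\qquad 0<\varepsilon\le1,$$

is semilinear parabolic and is locally solvable in the Schwartz class. Its solutions have nonincreasing $\|q\|_2$. The same interpolation, with $N+n$ in place of $N$, gives $d\mathcal I_N/dt\le\varepsilon\cdot\mathrm{const}$. So the solutions are global, with Sobolev norms bounded on $[0,T]$ uniformly in $\varepsilon$.

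The expression $\langle q,\partial_xV^{(0)}\rangle$ is the $x$-derivative of a differential polynomial with no constant or linear terms. Put $w=(1+x^2)^{1/2}$. Integration by parts and weighted interpolation give, for some $M$ and $M'$,

$$\frac d{dt}\|w^kq\|_2^2\lesssim\sum_{j\le M}\|w^{k-1/2}\partial_x^jq\|_2^2\lesssim\|w^kq\|_2^2+\|q\|_{H^{M'}}^2 .$$

All Schwartz seminorms are therefore bounded on $[0,T]$, uniformly in $\varepsilon$. A subsequence converges as $\varepsilon\to0$ to a Schwartz solution of (4). Replacing $K$ by $-K$ covers negative times. Conservation of the $\mathcal I_N$ gives the bounds uniform in $t$.

Two Schwartz solutions with the same initial data have FAS that solve the same RHP. By Lemma 3 and (9), they coincide. ∎
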